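# Generalized Cluster Trees from a Fixed Number of Neighbors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study cluster tree estimators that use a fixed number of neighbors, such as single linkage and HDBSCAN with fixed $k$. The density estimates behind these methods are inconsistent. We prove that their trees are nevertheless correct: once small clusters are discarded, every monotone local rule recovers the generalized cluster tree ($\alpha$-tree). This holds for every continuous compactly supported density, and for singular measures on intersecting manifolds of unknown dimensions. After the leftover points are attached, the estimator is Hartigan consistent and converges in merge distortion. When the minimum cluster size is a small fraction of the sample, the pruned tree has exactly the right leaves and all the right splits. We also prove that runt pruning of the minimum spanning tree is Hartigan consistent, although single linkage itself is not.

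## 1. Introduction

The cluster tree of a density $p$ records how the connected components of $\{p\ge\lambda\}$ appear and merge as $\lambda$ decreases (Hartigan, 1981). The $\alpha$-tree (Kent, 2013) replaces each level by a probability content. Chen (2016) observed that this construction needs only an ordering of points, extended it to singular measures, and estimated it with a kernel density estimator.

Consistency of a tree estimator is usually derived from consistency of a density estimator. Some of the most widely used algorithms cannot be analyzed this way. HDBSCAN (Campello et al., 2013) is typically run with a handful of neighbors, and runt pruning (Stuetzle, 2003) uses only the minimum spanning tree. Their density estimates have relative error of order one at every sample size. Moreover, Hartigan (1981) proved that single linkage is inconsistent in dimension two or more.

In this paper, we show that these algorithms recover the tree anyway. At radius $r$, a large cluster forms where $nr^dp(x)$ exceeds a percolation threshold. The threshold depends on the algorithm but not on $x$, so the large clusters pass through the true level sets in the correct order. Only the numerical values of the levels are distorted, and the $\alpha$-tree does not use them.

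*Main Results.* For every fixed number of neighbors, we prove the following.

- For nonsingular measures:
  1. The pruned and completed tree is Hartigan consistent and converges in merge distortion (Theorem 1).
  2. Runt pruning is Hartigan consistent (Theorem 2).
- For singular measures:

  3. The large clusters track the generalized level sets in every dimension (Theorem 3).
  4. The same algorithm estimates the $\alpha$-tree without knowing the dimensions (Theorem 4).
  5. The pruned tree recovers the topology exactly (Theorem 5), provided that strata do not touch at isolated points. That condition cannot be dropped (Example 1).

*Related Work.* The closest work is Penrose (1995), who used continuum percolation to show that big single linkage clusters detect the components of a given level set. This is a fractional form of consistency for one rule and a nonsingular measure. Hauseux et al. (2024) also view fixed-$k$ clustering through percolation, and Gorski (2026) uses percolation on manifolds to detect first homology.

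The consistency theorems for the whole tree that we know in dimension $d\ge2$ let the number of neighbors diverge. Chaudhuri and Dasgupta (2010) and Chaudhuri et al. (2014) take $k$ at least of order $\log n$; see also Balakrishnan et al. (2013), Eldridge et al. (2015) and Wang et al. (2019). Chaudhuri et al. (2014, Section 2.3) note that consistency has not been established for the runt-pruned scheme of Stuetzle and Nugent (2010). Theorem 2 settles its original, nearest neighbor form.

Our percolation estimates adapt known methods. Lemma 7 follows Duminil-Copin et al. (2019). Lemma 8 follows Grimmett and Marstrand (1990), with a sprinkling step in the style of Martineau and Tassion (2017); Penrose and Pisztora (1996) treat the single linkage graph. The main additional step is Lemma 10, which gives uniqueness of the large cluster at all larger radii simultaneously and controls paths in the minimum spanning tree.

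*Outline.* Section 2 defines the target and the estimators. Section 3 treats nonsingular measures. Sections 4 and 5 treat consistency and topology under singular measures. Section 6 discusses open questions. All proofs are in the appendix.

## 2. Backgrounds

### 2.1 Singular Measures and the $\alpha$-Tree

We observe an i.i.d. sample $\mathbb X_n=\{X_1,\dots,X_n\}$ from a distribution $P$ on $\mathbb R^d$.

**Assumptions.**

- **(S)** $P=\sum_{s\in\mathcal D}\rho_s\,\mathrm{vol}_s|_{M_s}$ for some $\mathcal D\subset\{1,\dots,d\}$. Each $M_s$ is a compact $s$-dimensional $C^1$ submanifold without boundary, and $\rho_s$ is continuous and positive. For the largest $s\in\mathcal D$, we allow $\rho_s$ to vanish. If $d\in\mathcal D$, we take $M_d=\mathbb R^d$ and $\rho_d$ compactly supported.
- **(C)** For $j<s$, the set $M_j\cap M_s$ has no isolated point.
- **(F)** $\mathrm{vol}_s\{x\in M_s:\rho_s(x)=\lambda\}=0$ for all $s$ and all $\lambda>0$.

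For instance, (S) and (C) allow curves and surfaces inside a full-dimensional background. Assumption (F) is used only in statements involving probability contents.

Write $M_{<s}=\bigcup_{j<s}M_j$ and $\tau(x)=\min\{s:x\in M_s\}$. Following Chen (2016), points are ranked first by dimension and then by density. A *level* is a pair $\ell=(s,\lambda)$ with $s\in\mathcal D$ and $\lambda>0$, and its level set is
$$A_{s,\lambda}=M_{<s}\cup\{x\in M_s:\rho_s(x)\ge\lambda\}.$$
We write $(s,\lambda)\succ(s',\lambda')$ if $s<s'$, or if $s=s'$ and $\lambda>\lambda'$. The $\alpha$-tree consists of the components of the compact sets $A_\ell$, placed at height $1-P(A_\ell)$. Its *merge height* is
$$\alpha(x,y)=\sup\{1-P(A_\ell):\ x,y\text{ lie in one component of }A_\ell\},$$
with $\sup\emptyset=0$. Under (F), $\alpha(x,x)$ is Chen's function $\alpha(x)$.

A hierarchy on $\mathbb X_n$ is *Hartigan consistent* if the following holds for any distinct components $C,C'$ of any $A_\ell$. With probability tending to one, the hierarchy has two disjoint clusters containing $C\cap\mathbb X_n$ and $C'\cap\mathbb X_n$.

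### 2.2 Local Rules

A *rule* consists of a number $a\ge1$ and a family $\mathcal R$ of finite unordered lists with entries in $[0,1]$. Given a point set $\eta$ and a radius $r$, a point $x\in\eta$ is a *vertex* if
$$\big(|x-y|/r:\ y\in\eta,\ |x-y|\le r\big)\in\mathcal R .$$
The graph $G_r(\eta)$ joins vertices at distance at most $ar$. Its components are called *clusters*. We write $G_r=G_r(\mathbb X_n)$.

**Assumptions.**

- **(R1)** $\mathcal R$ is preserved by adding an entry and by decreasing an entry. Its lists of each length form a closed set.
- **(R2)** For some $k$, every list with at least $k$ entries in $[0,1/2]$ belongs to $\mathcal R$.

The rule does not depend on $n$. If $\mathcal R$ consists of the lists with at least $k$ entries, we obtain robust single linkage. Its case $a=1$ is the hierarchy of DBSCAN core points used by HDBSCAN, and $a=k=1$ is single linkage. Kernel rules $\sum_iK(u_i)\ge\kappa$ are also covered when $K\ge0$ is nonincreasing and upper semicontinuous with $K(1/2)>0$.

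### 2.3 Estimating the $\alpha$-Tree

A cluster is *big* if it has at least $m=m_n$ vertices. The big clusters over all $r$ form the *pruned tree*, which is HDBSCAN's condensed tree with minimum cluster size $m$.

- **(M)** $m/n\to0$ and $m\ge(\log n)^{7d}$ for large $n$. If $1\in\mathcal D$, then also $\log m/\log n\to1$.

The choice $m=\lceil n/\log n\rceil$ satisfies (M) for every $P$.

A big cluster need not contain all the sample points in the region that it occupies, so we attach the leftover points. Among the $m$ sample points nearest to $x$, let $\pi(x)$ be the first to enter a big cluster as $r$ increases, with ties broken by index. The *completed tree* has the clusters $\{X_i:\pi(X_i)\in\mathcal K\}$, for $\mathcal K$ big. Completion does not change which big clusters merge, or when.

Let $R(x,y)$ be the smallest radius at which $\pi(x)$ and $\pi(y)$ lie in the same big cluster. We estimate the merge height by
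$$\hat\alpha_n(x,y)=\frac1n\,\#\{i:\ R(X_i,X_i)\ge R(x,y)\}.$$

## 3. Theory for Nonsingular Measures

**Assumption (P).** $P$ has a continuous, compactly supported density on $\mathbb R^d$, where $d\ge2$.

**Theorem 1 (Consistency with a fixed number of neighbors).** *Assume (P, R1–2, M). Then the completed tree is Hartigan consistent. If (F) also holds, then*
$$\sup_{x,y\in\operatorname{supp}P}|\hat\alpha_n(x,y)-\alpha(x,y)|\xrightarrow{P}0 .$$

The second assertion is convergence in merge distortion (Eldridge et al., 2015) on the $\alpha$ scale. It holds, for instance, for HDBSCAN with five neighbors, and it requires no smoothness beyond continuity.

Runt pruning assigns the leftover points through the minimum spanning tree $\mathcal T$ of the sample. Removing all edges at least as long as an edge $e$ leaves one component at each end of $e$. The *runt size* of $e$ is the smaller of their sizes. For each $r$, delete from $\mathcal T$ the edges that are longer than $r$ and have runt size at least $m$. The remaining components, over all $r$, form the *runt-pruned tree*.

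**Theorem 2 (Runt pruning).** *Assume (P, M). Then the runt-pruned tree is Hartigan consistent.*

Without the restriction on runt size, this tree is single linkage. Thus Theorem 2 shows that one size threshold removes the inconsistency found by Hartigan, with no smoothing at any stage.

## 4. Singular Measures: Consistency

For $s\ge2$, let $\eta_t$ be a Poisson process of intensity $t$ on $\mathbb R^s$. Let $t_s$ be the infimum of those $t$ for which $G_1(\eta_t)$ has an infinite cluster with positive probability. Lemma 7 shows that $0<t_s<\infty$. Define
$$r_n(s,\lambda)=\Big(\frac{t_s}{n\lambda}\Big)^{1/s}\quad(s\ge2),\qquad r_n(1,\lambda)=\frac{\log n}{an\lambda}.$$
If $\ell\succ\ell'$, then $r_n(\ell)<r_n(\ell')$ for large $n$.

**Theorem 3 (Big clusters and level sets).** *Assume (S, C, R1–2, M). Fix $s\in\mathcal D$, $\lambda_+>\lambda>\lambda_->0$ and $\epsilon>0$, and let $r=r_n(s,\lambda)$. There is $c>0$ such that the following hold with probability tending to one.*

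*(a) Every big cluster of $G_r$ lies within distance $\epsilon$ of $A_{s,\lambda}\cap C^-$ for a single component $C^-$ of $A_{s,\lambda_-}$.*

*(b) To each component $C$ of $A_{s,\lambda_+}$ corresponds a cluster $\mathcal K(C)$ of $G_r$ with at least $cn$ vertices. For all $r'\ge r$, every big cluster of $G_{r'}$ that meets $C$ contains $\mathcal K(C)$.*

*(c) $\pi(x)\in\mathcal K(C)$ for every such $C$ and every $x\in C$.*

As $r$ increases, the algorithm therefore visits the strata in order of dimension, and each stratum in order of density. This is exactly the ordering that defines the $\alpha$-tree. The constants $t_s$ appear only in the analysis.

Since $\alpha$ jumps at lower-dimensional strata, we state uniform convergence on a good region, as in Chen (2016):
$$\mathbb K(\epsilon)=\{x\in\operatorname{supp}P:\ \operatorname{dist}(x,M_{<\tau(x)})\ge\epsilon\}.$$

**Theorem 4 (Consistency under singular measures).** *Assume (S, C, R1–2, M). Then the completed tree is Hartigan consistent. If (F) also holds, then for every $\epsilon>0$,*
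$$\sup_{x,y\in\mathbb K(\epsilon)}|\hat\alpha_n(x,y)-\alpha(x,y)|\xrightarrow{P}0 .$$

Because $P(\mathbb K(\epsilon))\to1$ as $\epsilon\to0$, the error also converges to zero in $L_1(P\otimes P)$. The Hartigan consistency statement excludes no sample points. Theorem 1 is the case $\mathcal D=\{d\}$.

## 5. Singular Measures: Topology

We now consider trees with finitely many leaves.

**Assumption (A).** There are points $c_1,\dots,c_p$ such that every component of every $A_\ell$ contains at least one of them, and each $c_j$ is the only one in some such component.

The shape of the $\alpha$-tree is then the family $\mathcal L$ of sets $\{j:c_j\in C\}$, where $C$ runs over these components, together with the root $\{1,\dots,p\}$. The *leaves* of the pruned tree are the big clusters that are minimal under inclusion.

**Theorem 5 (Topological recovery).** *Assume (S, C, F, R1–2, A). There is $\delta_0>0$ such that the following holds for every fixed $\delta\in(0,\delta_0)$ and $m=\lceil\delta n\rceil$. With probability tending to one, the pruned tree has exactly $p$ leaves. They can be numbered so that each member of $\mathcal L$ is the set of leaves contained in some big cluster. In particular, if $\mathcal L$ is binary, the two trees have the same shape.*

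Theorem 5 concerns the pruned tree itself, without completion. It includes merges between strata of different dimensions, which Chen (2016) calls dimensional critical points. The next example shows why such merges require (C).

**Example 1 (Isolated contact).** Let $M_2$ be a sphere in $\mathbb R^3$, and let $M_1$ be a circle crossing it transversally at two points. Fix any $\lambda>0$ and let $r=r_n(2,\lambda)$. An edge between the strata needs a sample point of $M_2$ within distance $O(r)$ of a crossing. Since $nr^2$ is constant, there is no such point with probability bounded away from zero. The strata are then not joined in $G_r$, even when $\lambda$ is so small that $A_{2,2\lambda}$ is their connected union.

## 6. Discussion

We have shown that a cluster tree can be estimated consistently by methods whose density estimates are inconsistent. All monotone local rules have the same limit on the $\alpha$ scale, which supports the $\alpha$-tree as the natural target of these algorithms. Our results are asymptotic, and several questions remain.

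- **Rates.** We give no convergence rate. For $s\ge2$, we expect it to depend on the correlation length near $t_s$.
- **Boundaries.** We assume that strata have no boundary and that densities are continuous. Removing these conditions requires percolation estimates near a boundary.
- **Flat clusterings.** We analyze HDBSCAN's tree, but not the later step that selects a single partition from it.
- **Higher-order homology.** Loops and voids may percolate at other thresholds. We do not know whether their $\alpha$-levels can be recovered with fixed $k$.

## Appendix A. Proofs

Below, $c$ and $C_0$ are positive constants whose values may change. An event is *overwhelming* if it fails with probability $O(n^{-A})$ for every $A$. An overwhelming event for a Poisson sample of intensity $nP$ is also overwhelming for $\mathbb X_n$, because the Poisson sample has size $n$ with probability at least $cn^{-1/2}$. Lattice sites are *$*$-adjacent* if their $\ell^\infty$ distance is one.

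### A.1 Two Properties of Local Rules

**Lemma 6.** *(Monotonicity) If $\psi:\eta\to\eta'$ is injective and $|\psi x-\psi y|/r'\le|x-y|/r$ for all $x,y$, then $\psi$ maps paths of $G_r(\eta)$ to paths of $G_{r'}(\eta')$.*

*(Absorption) Let $\eta\subset\eta'$, and let $Z\supset\eta'\setminus\eta$ consist of vertices of $G_r(\eta')$. A cluster of $G_r(\eta')$ that does not meet $Z$ is a cluster of $G_r(\eta)$.*

*Proof.* Monotonicity follows from (R1). A cluster that does not meet $Z$ is farther than $ar\ge r$ from $Z$, so its vertices have the same lists in $\eta$ and $\eta'$. It is therefore connected in $G_r(\eta)$, and it is maximal by monotonicity. ∎

Partition $\mathbb R^s$ into cubes of diameter $1/4$, called *cells*. A point set *fills* a union of cells if it has at least $k$ points in each of them. By (R2), all points in a connected filled union are vertices of one cluster of $G_1$.

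### A.2 Homogeneous Percolation

Let $s\ge2$. Let $\theta_R(t)$ be the probability that $G_1(\eta_t)$ has a path from $B(0,1/2)$ to $B(0,R)^c$, and set $\theta_0=1$. Then $\theta(t)=\lim_R\theta_R(t)$ is positive for $t>t_s$ and zero for $t<t_s$.

We use two results stated in Duminil-Copin et al. (2019, Sections 1 and 2).

- **OSSS inequality** (O'Donnell et al., 2005). If a decision tree determines a Boolean function $f$ of independent variables, then $\operatorname{Var}f\le\sum_i\delta_iI_i$. Here $\delta_i$ is the probability that variable $i$ is revealed, and $I_i$ is the probability that resampling it changes $f$.
- **Differential inequality.** Let $f_R$ be a convergent, uniformly bounded sequence of nonnegative increasing differentiable functions on a compact interval, with $f_R'\ge Rf_R/\sum_{i<R}f_i$. Then there is $\beta$ such that $f_R(t)$ decays exponentially for $t<\beta$, and $\lim_Rf_R(t)\ge t-\beta$ for $t>\beta$.

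**Lemma 7.** *We have $0<t_s<\infty$. For $t<t_s$, $\theta_R(t)$ decays exponentially in $R$.*

*Proof.* The graph $G_1(\eta_t)$ is contained in the geometric graph of radius $a$, which is subcritical for small $t$. Filled cells percolate for large $t$. This proves the first assertion.

Let $t\le t_s+1$. Apply OSSS to the event defining $\theta_R$, with the restrictions of $\eta_t$ to unit cubes as variables. For $1\le j\le R$, first reveal the cubes within $a+1$ of the sphere $\partial B(0,j)$. Then explore the clusters of the vertices within $a$ of that sphere, revealing the cubes within $a+1$ of each vertex found. Only the finitely many cubes relevant to the event are used. This procedure determines the event.

A cube at distance $D$ from the sphere is revealed with probability at most $C_0\theta_{\lfloor D-C_0\rfloor_+}$. Averaging over $j$, and using $1-\theta_R\ge c$, gives
$$\theta_R\le \frac{C_0}{R}\Big(\sum_{i<R}\theta_i\Big)\sum_QI_Q .$$

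Let $N_Q$ be the number of points in the cube $Q$, and let $p_j$ be the probability of the event given $N_Q=j$. Since $\mathbb P(N_Q>j)\le e^t\,\mathbb P(N_Q=j)$,
$$I_Q\le2\sum_j\mathbb P(N_Q>j)(p_{j+1}-p_j)\le2e^t\sum_j\mathbb P(N_Q=j)(p_{j+1}-p_j).$$
The last sum is the derivative of $\theta_R$ with respect to the intensity in $Q$. Hence $\sum_QI_Q\le C_0\theta_R'$, and the differential inequality applies to a constant multiple of $\theta_R$. Since $\theta=0$ below $t_s$, we have $\beta\ge t_s$. ∎

For $v\in\mathbb Z^s$, define the *block* $Q_v=Nv+[-N/2,N/2]^s$, where $N$ is chosen so that blocks are unions of cells. Given a box $H\subset\mathbb Z^s$ and a connected subgraph $K$, call $v\in H$ *marked* if $Q_v$ contains a vertex of $K$. For a given $w$, call $K$ a *backbone* of $H$ if every connected subset of $H$ with $\ell^\infty$ diameter at least $\sqrt w$ contains a marked site.

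**Lemma 8.** *Let $t>t_s$. There are $N$ and $p_0>0$ with the following property. If $w$ is large and all sides of $H$ are between $w$ and $w^3$, then with probability at least $p_0$, the graph $G_1$ built from the points of $\eta_t$ within $5N$ of $NH$ contains a backbone of $H$.*

*Proof.* **Step 1: Exploration.** Split $\eta_t$ into independent Poisson processes: $\xi$, of intensity $t_1\in(t_s,t)$, and $2\cdot11^s+1$ *layers* of equal positive intensity. One layer starts the construction. The others are assigned in pairs to the residue classes of $\mathbb Z^s$ modulo $11$. Site $v$ uses its pair only in $B(Nv,5N)$, so different sites use independent points.

We maintain a set $\mathcal Y$ of revealed points, a cluster $K$ of $G_1(\mathcal Y)$, and the union $U$ of the cells in which $\xi$ has been revealed. Let $D_v$ be the union of the cells meeting $B(Nv,4N)$. To *grow in $D_v$*, reveal $\xi$ in the cells of $D_v$ within $a+1$ of $K$, and update $K$, until no such cell remains.

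After growing, $K$ is a cluster of $G_1(\mathcal Y\cup(\xi\cap D_v))$, because unrevealed points are too far away to affect a point within $a$ of $K$. At all times, every point of $U$ is within $a+2$ of $K$. Also, given the past, $\xi\setminus U$ is a Poisson process on $U^c$.

Call $v$ *occupied* if $K$ has a vertex $z\in B(Nv,N/10)$ with $B(z,b)\subset U$. To *test* a site, reveal its first layer, grow, reveal its second layer, and grow again.

**Step 2: One test.** Fix $\delta>0$. We choose $b$ and $N$ so that testing an untested neighbor $v'$ of an occupied site $v$ makes $v'$ occupied with conditional probability at least $1-\delta$. Let $z$ be as above, and put $y=Nv'$ and $D=D_{v'}$.

We first show that $K$ reaches $B(y,N/20)$ after the first growth, with probability at least $1-\delta/2$. We may assume that it has not yet done so. Then $U$ is farther than $a+1$ from the target $B(y,N/40)$.

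Let $\xi'$ agree with $\xi$ outside $U$ and be an independent Poisson process of intensity $t_1$ on $U$. Let $E$ be the event that $G_1(\xi'\cap D)$ has a path from $B(z,b)$ to the target. Cover the sphere $\partial B(z,|y-z|)$ by $J_0$ balls of radius $N/100$ centered on it, where $J_0$ depends only on $s$. For large $N$, a path from $B(z,b)$ to infinity, stopped upon crossing the sphere, ends within $N/40$ of one of the centers. Rotation invariance and the Harris inequality give
$$\mathbb P(E^c)\le\delta'(b):=\mathbb P\big(B(0,b)\text{ meets no infinite cluster of }G_1(\eta_{t_1})\big)^{1/J_0}.$$
By ergodicity, $\delta'(b)\to0$ as $b\to\infty$.

Let $\mathcal C$ be the union of the clusters of $G_1((\xi\cap D)\setminus U)$ that meet the target. Let $W$ be the part of $U\cap D$ within $a+1$ of $\mathcal C$. If $\xi'$ has no point in $W$, then $\mathcal C$ is also the union of the clusters of $G_1(\xi'\cap D)$ meeting the target. In that case $E$ fails, because $B(z,b)\subset U$. Hence, for every $T$,
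$$\mathbb P(\operatorname{vol}W\le T)\le e^{t_1T}\delta'(b).$$

If $\operatorname{vol}W>T$, then $W$ contains $cT$ points at mutual distances at least $2a+5$. Each of them is within $a+2$ of both $K$ and $\mathcal C$. The first layer fills the cells meeting the $(a+2)$-ball about such a point with probability at least $c$, independently for different points. One success joins $K$ to $\mathcal C$, and hence to the target. Choosing $T$ large, and then $b$ large, makes the failure probability at most $\delta/2$.

Now $K$ joins $z$ to $B(y,N/20)$. It therefore has at least $cN/b$ vertices in $B(y,N/10)$ at mutual distances greater than $2b+1$. For large $N$, with probability at least $1-\delta/2$, the second layer fills the cells meeting the $b$-ball about one of them. The second growth then makes $v'$ occupied.

**Step 3: The lattice.** Fix $v_0\in H$. With a probability $p_1>0$ independent of $H$, the starting layer fills the cells meeting $B(Nv_0,b+1)$. Growing in $D_{v_0}$ then makes $v_0$ occupied.

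Successively test the untested neighbors of successful sites in $H$. By discarding successes at random, we can make each conditional success probability exactly $1-\delta$. Thus the occupied sites contain the open cluster $\mathcal O$ of $v_0$ in independent site percolation with parameter $1-\delta$, with $v_0$ declared open.

Suppose that $\mathcal O$ misses a connected set $\Gamma\subset H$ of diameter at least $\sqrt w$. Let $S$ be the outer boundary of $\mathcal O$ in the component of $H\setminus\mathcal O$ containing $\Gamma$. Its sites are closed, and it meets every path from $v_0$ to $\Gamma$. It is $*$-connected by Timár (2013, Lemma 2), which states that the outer boundary of a connected subset of a box is $*$-connected within each component of its complement.

Thus $S$ lies in a cube with $j=|S|$ sites per side. If $j<\sqrt w$, the complement of this cube in $H$ is connected and meets $\Gamma$, so the cube contains $v_0$. Counting $*$-connected sets bounds the probability that $\Gamma$ exists by
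$$w^{3s}\sum_{j\ge\sqrt w}(C_0\delta)^j+\sum_{j\ge1}(2j+1)^s(C_0\delta)^j .$$
This is at most $1/2$ for small $\delta$ and large $w$. Take $p_0=p_1/2$. ∎

### A.3 The Sample at Radius $r_n(s,\lambda)$

Fix a level $(s,\lambda)$, and set
$$r=r_n(s,\lambda),\qquad L=(\log n)^6,\qquad u=(\log n)^{13/2}\,r .$$
Binomial tail bounds, with a union bound over a polynomial number of balls, give a constant $J$ such that the following hold with probability tending to one.

- **(E1)** Every ball of radius $u$ contains at most $J$ sample points from strata of dimension above $s$. It contains fewer than $m$ sample points outside $M_{<s}$.
- **(E2)** For $j<s$, every ball of radius $r/8$ centered on $M_j$ contains at least $k$ sample points of $M_j$. Consequently, the sample points on each component of $M_{<s}$ lie in one cluster of $G_r$, with at least $cn$ vertices.

Indeed, the expected number of higher-dimensional points in (E1) is $O(nu^{s+1})=O(n^{-1/(2s)})$. The expected number of points of $M_s$ is $o(m)$ by (M). The expected count in (E2) is at least $cn^{1/s}$.

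**Lemma 9.** *For every $\epsilon>0$, with probability tending to one, all big clusters of $G_r$ lie within $\epsilon$ of $A_{s,\lambda}$.*

*Proof.* At distance at least $\epsilon/4$ from $A_{s,\lambda}$, there is no lower stratum, and $\rho_s\le\lambda'$ for some $\lambda'<\lambda$. We prove the required path estimates for a Poisson sample.

**Case $s\ge2$.** Let $z$ be at distance at least $\epsilon/2$ from $A_{s,\lambda}$. Call $z$ *bad* if a path joins $B(z,Rr)$ to $B(z,2Rr)^c$. For a large constant $R$, this event depends only on the sample in $B(z,3Rr)$. That ball contains a higher-dimensional point with probability $o(1)$.

If the ball meets $M_s$, project its points of $M_s$ to a tangent plane at a point of $M_s$ in the ball, and divide by $r$. The projection decreases distances, by a factor of at most two. The image has intensity at most some $t<t_s$. Monotonicity gives
$$\mathbb P(z\text{ is bad})\le o(1)+C_0R^s\theta_{\lfloor R/2\rfloor-1}(t),$$
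which is arbitrarily small for large $R$, by Lemma 7.

Consider a path that starts at a point $x$ farther than $\epsilon$ from $A_{s,\lambda}$ and leaves $B(x,u)$. It produces a self-avoiding $*$-path of at least $(\log n)^2$ bad sites in $(Rr/\sqrt d)\mathbb Z^d$. A fixed fraction of these sites have independent states, and the fraction does not depend on $R$. A union bound shows that the absence of such paths is overwhelming. By (E1), a cluster contained in $B(x,u)$ is not big.

**Case $s=1$.** Choose $\gamma>0$ with $(1+\gamma)\lambda'<\lambda$. Call $z\in M_1$ *blocking* if the arc of length $(1+\gamma)ar$ centered at $z$ has no sample point, and $B(z,3(J+1)ar)$ has no higher-dimensional sample point.

In the region considered, this has probability at least $n^{-1+2\kappa}$ for some $\kappa>0$. Sites spaced $7(J+1)ar$ apart on a short arc are independent. Hence it is overwhelming that every arc of length $2n^{-\kappa}$ in this region contains a blocking site.

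Balls of radius $4n^{-\kappa}$ contain $O(n^{1-\kappa})<m$ points with probability tending to one. So a big cluster containing a point $x$ farther than $\epsilon$ from $A_{1,\lambda}$ has a self-avoiding path leaving $B(x,4n^{-\kappa})$. By (E1), successive visits of this path to $M_1$ are at most $J+1$ steps apart. Two successive visits therefore lie on opposite sides of a blocking site. There can be no vertex between them on the path, yet their distance exceeds $ar$. This is a contradiction. ∎

**Lemma 10.** *Let $s\ge2$, and let $F\subset M_s$ be compact with $\rho_s>\lambda$ on $F$. Uniformly in $z\in F$, it is overwhelming that $G_r$ has a cluster $\mathcal K_z$ with the following properties.*

*(i) It contains a path on $M_s$ from $B(z,2Lr)$ to $B(z,9sLr)^c$.*

*(ii) For all $r'\in[r,3Lr]$, every path of $G_{r'}$ on $M_s$ from $B(z,3Lr)$ to $B(z,8sLr)^c$ lies in the cluster containing $\mathcal K_z$.*

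*(iii) For single linkage under (P), every path of $\mathcal T$ between the two sets in (ii), with edges of length at most $3Lr$, meets $\mathcal K_z$.*

*Proof.* Let $\mathcal X$ be a Poisson sample of intensity $nP$.

**Step 1: Chart.** On a small fixed neighborhood of $z$ in $M_s$, let $\psi(x)$ be the tangent projection of $x-z$, divided by $(1-\gamma)r$. For small $\gamma$ and a small enough neighborhood, uniformly in $z$,
$$|x-y|\le r|\psi x-\psi y|\le|x-y|/0.9. \tag{1}$$
On $B(0,20s^2L)$, the image of $\mathcal X\cap M_s$ has intensity at least $t+t'$ for constants $t>t_s$ and $t'>0$. We therefore split $\mathcal X$ into three independent parts: the preimages of Poisson processes $\eta$ and $\zeta$ of intensities $t$ and $t'$ on that ball, and a remainder. By (1), paths of $G_1$ in the chart give paths of $G_r(\mathcal X)$.

**Step 2: Backbones.** Consider $2s+1$ *windows*. For each direction $i$, take $5L\le x_i\le6L$ and $-6L\le x_i\le-5L$. In direction $1$, also take the central window $0\le x_1\le L$. A window of direction $i$ extends over $|x_j|\le(10s+i)L$ for $j\ne i$.

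Put $w=\lceil(\log n)^4\rceil$. Each window contains $c(\log n)^2$ parallel slabs of blocks, each $w$ blocks thick and spanning the window laterally, whose $5N$-neighborhoods are disjoint. By Lemma 8 and independence, it is overwhelming that each window has a slab with a backbone in $G_1(\eta)$. Choose one for each window, using only $\eta$.

**Step 3: Paths crossing a slab.** Fix one backbone $K$. A path in the chart *crosses* its slab if the polygonal line through the images of its vertices has a subarc inside the slab joining the two large faces. Cutting the slab into layers shows that such a line meets at least $\sqrt w/3$ marked blocks. We claim that the following is overwhelming:

$(*)$ For all $r'\ge r$, every path of $G_{r'}(\mathcal X)$ on $M_s$ in the chart that crosses the slab lies in the cluster containing $K$.

Condition on $\eta$. For each marked $v$, let $\omega_v$ indicate that $\zeta$ fills $Q_v$. These indicators are independent, with a fixed success probability $q>0$. By the Harris inequality, the law of $\zeta\cap Q_v$ given $\omega_v=1$ dominates its law given $\omega_v=0$. Strassen's coupling theorem lets us write $\zeta\cap Q_v=\zeta_v^{\omega_v}$, where $\zeta_v^0\subset\zeta_v^1$ and the pair $(\zeta_v^0,\zeta_v^1)$ is independent of $\omega_v$.

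Let $\mathcal X^0\subset\mathcal X$ be obtained by using $\zeta_v^0$ in every marked block. Then $\mathcal X^0$ is independent of $\omega$. Let $Z$ be the set of points of $\mathcal X\cap M_s$ whose images lie in marked blocks with $\omega_v=1$. All of them are vertices in the cluster of $K$ in $G_r(\mathcal X)$, and $Z\supset\mathcal X\setminus\mathcal X^0$.

As $r'$ varies, there are at most $1+|\mathcal X^0|^2$ distinct graphs $G_{r'}(\mathcal X^0)$, each with at most $|\mathcal X^0|$ clusters. For every one of these clusters that contains a crossing path, select one such path. The selection does not involve $\omega$. With failure probability at most $C_0n^3(1-q)^{\sqrt w/3}$, every selected line meets a marked block with $\omega_v=1$.

Suppose that this holds and that a cluster of $G_{r'}(\mathcal X)$ violates $(*)$. The cluster misses $Z$, so by absorption it is a cluster of $G_{r'}(\mathcal X^0)$. Hence the image of one of its edges passes within $1/4$ of a point of $\psi(Z)$. By (1), the nearer endpoint of that edge is within
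$$\frac{ar'}{1.8}+\frac r4\le ar'$$
of $Z$. It is thus adjacent to $Z$, a contradiction. This proves $(*)$.

**Step 4: Assertions (i) and (ii).** A backbone has vertices within $o(L)$ of every point of its slab. By the choice of lateral extents, a backbone of direction $i'$ crosses every chosen slab of direction $i>i'$. Since $s\ge2$, property $(*)$ puts all the backbones in one cluster $\mathcal K_z$.

The central backbone and (1) give (i). Stop a path in (ii) when it first leaves $B(z,8sLr)$. Its image starts in $[-4L,4L]^s$ and leaves $[-6L,6L]^s$, so it crosses a chosen slab. Now $(*)$ gives (ii).

**Step 5: Assertion (iii).** Here $\psi$ is a similarity. A path in (iii) that avoids $\mathcal K_z$ crosses a chosen slab and avoids the corresponding set $Z$. An edge of the minimum spanning tree of $\mathcal X$ with both ends in $\mathcal X^0$ also belongs to the minimum spanning tree of $\mathcal X^0$. The latter tree has at most $|\mathcal X^0|^2$ paths, and it is independent of $\omega$.

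By the union bound of Step 3, some edge $e$ of our path passes within $r/4$ of a point $x\in Z$. Both endpoints of $e$ are farther than $r$ from $x$, because they are not in $\mathcal K_z$. The triangle inequality then shows that $x$ is closer than $|e|$ to both endpoints. This is impossible for an edge of a minimum spanning tree. ∎

**Lemma 11.** *Let $V\subset M_s$ be nonempty, connected and relatively open, with $\inf_V\rho_s>\lambda$. With probability tending to one, $G_r$ has a cluster $\mathcal K_V$ with the following properties.*

*(i) Every point of $V$ is within $3Lr$ of $\mathcal K_V$.*

*(ii) For all $r'\in[r,3Lr]$, every path of $G_{r'}$ on $M_s$ that starts in $V$ and ends at distance at least $9sLr$ from its start lies in the cluster containing $\mathcal K_V$.*

*(iii) $\mathcal K_V$ has at least $cn$ vertices in $V$.*

*(iv) If $s\ge2$ and $Y\subset V$ is a fixed infinite set, some point of $Y$ is within $r/2$ of $\mathcal K_V$.*

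*Proof.* **Case $s\ge2$.** Apply Lemma 10 at every point of an $(Lr/2)$-net of $\overline V$. If two net points $z,z'$ are within $Lr$, the path in part (i) of that lemma for $z$ satisfies part (ii) for $z'$. Thus $\mathcal K_z=\mathcal K_{z'}$. Connectedness gives a single cluster $\mathcal K_V$, satisfying (i) and (ii).

Take a Poisson sample of mean size $n-n^{2/3}$, coupled to lie in $\mathbb X_n$ with probability tending to one. For $z\in V$, let $E_z$ be the event that its points on $M_s$ give a path of radius-$r$ vertices from $B(z,r/2)$ to $B(z,10sLr)^c$. The chart in Lemma 10 shows that $\mathbb P(E_z)\ge\theta(t)>0$ for some $t>t_s$. The event depends only on the sample in $B(z,11sLr)$. If $z$ lies in a fixed compact subset of $V$, then by (ii), $E_z$ provides a vertex of $\mathcal K_V$ within $r/2$ of $z$.

Choose $cn$ points $z$ in such a subset, at mutual distances at least $2r$. Each $E_z$ is independent of all but $O(L^s)$ of the others, so Chebyshev's inequality gives (iii). For any $j$ fixed points of $Y$, the events $E_z$ are eventually independent. They all fail with probability at most $(1-\theta(t))^j$. Letting $j\to\infty$ gives (iv).

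**Case $s=1$.** For small $\gamma$, an arc of length $(1-\gamma)ar$ near $\overline V$ has expected count at least $(1+c)\log n$. A union bound over $O(n)$ arcs shows that every arc of length $ar$ near $\overline V$ contains at least $\lceil2a\rceil k$ points, with probability tending to one. By the pigeonhole principle and (R2), each such arc contains a vertex.

Consecutive vertices along the curve are therefore adjacent. They form one cluster, which is within $ar$ of every point of $V$. This gives (i) and (ii). Since $nr\to\infty$, all but an $o_P(1)$ fraction of the sample points in $V$ are vertices, which gives (iii). ∎

### A.4 Proofs of the Theorems

We use three elementary facts.

- Since $m/n\to0$, we have $\sup_{x\in\operatorname{supp}P}|\pi(x)-x|\to0$ in probability.
- If $\lambda_-<\lambda$, then $A_{s,\lambda}$ is covered by finitely many connected subsets of $A_{s,\lambda_-}$. So the nonempty sets $A_{s,\lambda}\cap C^-$, for $C^-$ a component of $A_{s,\lambda_-}$, are finitely many and at positive distances from each other.
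- Distinct components of $A_{s,\lambda}$ lie in distinct components of $A_{s,\lambda_-}$ when $\lambda_-$ is close enough to $\lambda$. This holds because a decreasing intersection of compact connected sets is connected.

**Proof of Theorem 3.** Assertion (a) follows from Lemma 9 and the second fact, since edges have length $o(1)$.

**Construction of $\mathcal K(C)$.** Fix $\lambda_0\in(\lambda,\lambda_+)$. Let $V_i$ be the finitely many components of $\{\rho_s>\lambda_0\}$ that meet $\{\rho_s\ge\lambda_+\}$. The sets $F_i=V_i\cap\{\rho_s\ge\lambda_+\}$ are compact. Call the $V_i$ and the components of $M_{<s}$ *pieces*. Each piece has a cluster with at least $cn$ vertices, by Lemma 11 or (E2).

Suppose that $V_i$ meets a component of $M_{<s}$. By (C), the intersection is infinite. Lemma 11(iv) and (E2) give vertices of the two clusters within $r/2$ and $r/8$ of a common point. So the two clusters coincide.

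Group the pieces into classes linked by intersections. Each class then has one cluster. Replacing each $V_i$ by $F_i$ turns the classes into disjoint compact sets covering $A_{s,\lambda_+}$. A component $C$ lies in one of these sets, and we let $\mathcal K(C)$ be the cluster of its class.

Choose $\epsilon_0>0$ smaller than the distances between these compact sets, and such that the $\epsilon_0$-neighborhood of each $F_i$ in $M_s$ lies in $V_i$. We claim:

$(**)$ If $r\le r'\le3Lr$, a big cluster of $G_{r'}$ with a vertex $y$ within $\epsilon_0/2$ of $F_i$ contains $\mathcal K_{V_i}$.

If the cluster has a point of $M_{<s}$ in $B(y,u)$, that point belongs to the class of $V_i$, and we are done. Otherwise, (E1) shows that the cluster has a path from $y$ that leaves $B(y,u)$. Before leaving, a self-avoiding such path has at most $J$ vertices off $M_s$, and its steps have length at most $3aLr$. Since $u/(Lr)\to\infty$, it has a subpath on $M_s$ that starts in $V_i$ and has endpoints at least $9sLr$ apart. Lemma 11(ii) proves $(**)$.

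**Assertion (b).** Let $x\in C$ be a vertex of a big cluster of $G_{r'}$. If $x\in M_{<s}$, then $x\in\mathcal K(C)$ by (E2). Otherwise $x\in F_i$ for some $i$. For $r'\le3Lr$, apply $(**)$. For $r'>3Lr$, Lemma 11(i) makes $x$ adjacent to $\mathcal K_{V_i}$.

**Assertion (c).** First let $x\in F_i$. The ball $B(x,3Lr)$ contains a vertex of $\mathcal K_{V_i}$, and fewer than $m$ sample points outside $M_{<s}$. So the $m$ nearest neighbors of $x$ include that vertex or a point of $M_{<s}$. Either is in a big cluster of $G_r$, and hence so is $\pi(x)$. The first fact and $(**)$ give $\pi(x)\in\mathcal K_{V_i}$.

Now let $x\in M_j$ with $j<s$. Apply the preceding case in dimension $j$, with all three density levels below $\min\rho_j$. At a radius smaller than $r$, it places $\pi(x)$ in a cluster containing sample points from the component of $M_j$ through $x$. By (E2), $\pi(x)\in\mathcal K(C)$. ∎

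**Proof of Theorems 1 and 4.** Let $C,C'$ be distinct components of $A_{s,\lambda_+}$. Choose $\lambda_-<\lambda<\lambda_+$ so that they lie in distinct components of $A_{s,\lambda_-}$. Theorem 3(c) gives $\pi(C)\subset\mathcal K(C)$ and $\pi(C')\subset\mathcal K(C')$. By (a) and the first fact, these two clusters are distinct. This proves Hartigan consistency.

Now assume (F) and fix $\gamma>0$. Decrease $\epsilon$ so that $P(\mathbb K(\epsilon))>1-\gamma$. By (F), there are levels $\ell_0\succ\dots\succ\ell_I$ such that $A_{\ell_1}=\emptyset$ and the heights $h_i=1-P(A_{\ell_i})$ satisfy $h_i-h_{i+1}\le\gamma$ and $h_I\le\gamma$. Put $r_i=r_n(\ell_i)$. Write $x\sim_iy$ if $x,y$ lie in one component of $A_{\ell_i}$.

With probability tending to one, for all $i<I$ and all $x,y\in\mathbb K(\epsilon)$,
$$x\sim_iy\ \Rightarrow\ R(x,y)\le r_{i+1},\qquad R(x,y)\le r_i\ \Rightarrow\ x\sim_{i+1}y. \tag{2}$$
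The first implication is Theorem 3(c), applied at a level just below $\ell_i$.

For the second, write $\ell_i=(s,\lambda)$ and take $\lambda_-$ just below $\lambda$. By (a), both $x$ and $y$ are within an arbitrarily small fixed distance of the same set $A_{s,\lambda}\cap C^-$. Since $x\in\mathbb K(\epsilon)$, this excludes $\tau(x)>s$. If $\tau(x)<s$, the second fact gives $x\in C^-$. If $\tau(x)=s$, a short path in $\{\rho_s\ge\lambda_-\}$ joins $x$ to $C^-$. The same applies to $y$, which proves (2).

Taking $x=y$ in (2) and using the law of large numbers gives
$$n^{-1}\#\{j:R(X_j,X_j)>r_i\}=h_i+O(\gamma).$$
If $r_i<R(x,y)\le r_{i+1}$, then this identity and (2) show that $\hat\alpha_n(x,y)$ and $\alpha(x,y)$ both equal $h_i+O(\gamma)$. If $R(x,y)>r_I$, both are $O(\gamma)$. The case $R(x,y)\le r_1$ is excluded by (a). Since $\gamma$ is arbitrary, the proof is complete. ∎

**Proof of Theorem 2.** Use the single linkage rule, and take $C,C'$ and $r$ as in the proof of Hartigan consistency above. The clusters $\mathcal K(C)$ and $\mathcal K(C')$ are distinct and big. Each spans a subtree of $\mathcal T$ with edges of length at most $r$.

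The longest edge on the path of $\mathcal T$ between them is longer than $r$. Its runt size is at least $m$, so it is deleted at radius $r$. It remains to show that every sample point $x\in C$ stays attached to $\mathcal K(C)$. The same argument then applies to $C'$.

Let $\Gamma$ be the path of $\mathcal T$ from $x$ to its first vertex in $\mathcal K(C)$. The point $x$ is within $3Lr$ of $\mathcal K(C)$, so the minimax property of $\mathcal T$ bounds every edge of $\Gamma$ by $3Lr$. Lemma 10(iii), applied at a net point near $x$, shows that $\Gamma$ stays within $O(Lr)$ of $x$.

Suppose that an edge $e$ of $\Gamma$ is deleted. Then $|e|>r$, and for $r'$ just below $|e|$, the endpoints of $e$ lie in distinct big clusters of $G_{r'}$. By $(**)$, both clusters contain $\mathcal K(C)$. This is a contradiction. ∎

**Proof of Theorem 5.** Apply Theorem 3 with the auxiliary size $m_0=\lceil n/\log n\rceil$, and put $y_j=\pi(c_j)$ for this size. The *label* of a cluster is the set of $j$ for which it contains $y_j$.

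Let $S=\{j:c_j\in C\}$ for a component $C$ of $A_{s,\lambda_+}$. Choose $\lambda_-$ so close to $\lambda_+$ that the component of $A_{s,\lambda_-}$ containing $C$ contains no other $c_j$. By (a) and (c), the cluster $\mathcal K(C)$ has label exactly $S$. There are finitely many such $S$, so these clusters all have at least $\delta_0n$ vertices for some $\delta_0\in(0,1)$. The root is represented by the whole sample.

Fix $\delta<\delta_0$. We show that every cluster with at least $\delta n$ vertices has a nonempty label. By (F), choose levels $\ell_0\succ\dots\succ\ell_I$ with
$$A_{\ell_1}=\emptyset,\qquad P(A_{\ell_{i+1}}\setminus A_{\ell_{i-1}})<\delta/2,\qquad P(A_{\ell_{I-1}})>1-\delta/2 .$$
Consider such a cluster at radius $r'$. By (a), $r'>r_n(\ell_1)$. Let $i$ be the largest index with $r_n(\ell_i)\le r'$.

If $i<I$, then (a) confines the cluster to an arbitrarily small fixed neighborhood of $A_{\ell_{i+1}}$. Fewer than $\delta n$ sample points of that neighborhood lie outside $A_{\ell_{i-1}}$, with probability tending to one. So the cluster meets a component $C$ of $A_{\ell_{i-1}}$. The same conclusion holds when $i=I$. Apply (b) and (c) at a level just below $\ell_{i-1}$. The cluster contains $\mathcal K(C)$, and hence some $y_j$ by (A).

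Any two clusters are nested or disjoint, so the leaves are disjoint, and each has a nonempty label. For each $j$, there is a big cluster with label $\{j\}$. It contains a leaf, whose label must be $\{j\}$. These are therefore all the leaves. A big cluster contains leaf $j$ exactly when it contains $y_j$, so every member of $\mathcal L$ is realized as claimed.

Finally, a binary family is maximal among families whose members are nested or disjoint. So if $\mathcal L$ is binary, no other labels occur. ∎
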